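# Matter Echoes in k-Inflation with an Abrupt Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the curvature power spectrum of k-inflation coupled to pressureless matter when the slope of the coupling function changes abruptly. Keeping the matter and metric perturbations, we obtain the small-scale spectrum to all orders in the matter density and with no slow-roll expansion. The threshold turns part of the inflaton fluctuation into a matter flow, which sources curvature at horizon exit. This echo oscillates at half of Starobinsky's frequency and decays no faster than his ringing. It can also make the spectrum grow with any slope between 0 and 4, although matter redshifts away. In the de Sitter limit we find the exact infrared jump and, at first order in the density, the spectrum on all scales. For DBI inflation the first-order jump is smaller than the published estimate by a factor $(3\gamma^2-1)/2$.

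## 1. Introduction

A kink in the inflaton potential imprints a step and a damped ringing on the power spectrum [1]. Brax and Cluzel [2, 3] studied the analogous effect in k-inflation [4, 5], with the kink placed in the coupling of the inflaton to cold matter. In [3] they derived the coupled perturbation equations and anticipated that matter would bring new modes. They then dropped the matter source, kept only the Dirac terms in the Mukhanov-Sasaki potential, and estimated an infrared jump at first order in the matter density.

Sharp features are now well understood for a single non-canonical field [6, 7]. In particular, a kink in the potential produces almost no step in relativistic DBI inflation [8]. In these models the ringing goes as $\sin(2kr_1+{\rm const})$, where $r_1$ is the sound horizon at the feature [9]. For particles created during inflation, the backreaction on the inflaton [10] and the one-loop spectrum [11] have been computed analytically. The latter contains a half-frequency term which comes from particle noise and falls as $k^{-3}$. Perturbations of a scalar coupled to dust are familiar from dark energy [12, 13], and two fields with unequal sound speeds have recently been solved for constant mixing [14]. To our knowledge, the response of the matter fluid to a sharp feature, and its effect on the curvature spectrum, have not been obtained.

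We solve this problem here. Our main result is the small-scale spectrum (20), which holds for a general kinetic Lagrangian and includes gravity. It shows that the matter source cannot be dropped, however small the density. We also replace the jump of [3] by an exact de Sitter formula, (24), and connect the two ends of the spectrum in (26).

Section 2 describes the background. In section 3 we cast the perturbation equations in a form which is regular at the threshold. Section 4 derives the spectrum and gives applications, and section 5 concludes. The asymptotic estimates are proved in the Appendix.

## 2. Background Dynamics

### 2.1. The model

The action is

$$
\int d^4x\sqrt{-g}\left[\frac{M^2}{2}R+P(\phi,X)\right]+S_m[A^2(\phi)g_{\mu\nu}],\qquad X=-\tfrac12(\partial\phi)^2 .
$$

Matter is pressureless, with conserved density $\rho_m=\rho_0/a^3$ and energy density $\rho_E=A\rho_m$. We write

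$$
h=\rho_\phi+p_\phi=2XP_X,\qquad c_s^2=\frac{P_X}{P_X+2XP_{XX}},\qquad \tau=-X\frac{\partial c_s^2}{\partial X}.
$$

A canonical field has $\tau=0$ and a DBI field has $\tau=1-c_s^2$. The background obeys

$$
\dot H=-\frac{h+\rho_E}{2M^2},\qquad \dot\rho_\phi+3Hh=-\rho_m\dot A. \tag{1}
$$

We assume that $H$, $h$, $c_s^2$ and $A$ are positive and that $\dot\phi\neq0$.

### 2.2. The threshold

The function $P$ is smooth. The coupling $A$ is continuous, and smooth except at $\phi_1=\phi(t_1)$, where its slope jumps. A bracket $[\,\cdot\,]$ around a single quantity denotes its value just after $t_1$ minus its value just before.

The quantities $X$ and $\dot H$ are continuous. Since $X\partial_X\rho_\phi=h/2c_s^2$ and $X\partial_Xh=h(1+c_s^{-2})/2$, equation (1) gives

$$
\left[\frac{\dot X}{X}\right]=-\frac{2c_s^2\rho_m[\dot A]}{h},\qquad
\left[\frac{d}{dt}\ln\frac{h}{c_s}\right]=-(1+c_s^2+\tau)\frac{\rho_m[\dot A]}{h}. \tag{2}
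$$

The strength of the feature is measured by $\Theta=\rho_m[\dot A]/(Hh)$, evaluated at $t_1$.

### 2.3. Late times

We assume that the solution eventually approaches a power-law attractor,

$$
H\propto a^{-\epsilon},\quad c_s\propto a^{-\epsilon_s},\quad A\propto a^{\kappa},\qquad 0<\epsilon<1,\quad \epsilon_s\ge0,\quad 0\le\kappa<3-2\epsilon. \tag{3}
$$

The relative corrections, and their derivatives with respect to $\ln a$, are taken to fall as a power of $a$. The upper bound on $\kappa$ says that $\rho_E/h\to0$. Nothing is assumed about the size of $\rho_E$ near the threshold. The de Sitter limit is treated in section 4.2.

## 3. Perturbation Theory

### 3.1. A regular system

We start from the Newton gauge equations (45), (46), (49) and (56) of [3]. Let $\Phi$ be the potential, $\delta_m=\delta\rho_m/\rho_m$, $u_i=\partial_i\psi$ and $\pi_\phi=\delta\phi/\dot\phi$. Then

$$
\begin{aligned}
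\dot\psi&=-\Phi-\frac{\dot A}{A}(\psi+\pi_\phi), &
\dot\delta_m&=\frac{k^2}{a^2}\psi+3\dot\Phi,\\
\dot\Phi+H\Phi&=\frac{h\pi_\phi-\rho_E\psi}{2M^2}, &
\dot\pi_\phi&=\Phi-\frac{c_s^2}{h}\left(\frac{2M^2k^2}{a^2}\Phi+\rho_E(\delta_m-3H\psi)\right).
\end{aligned} \tag{4}
$$

We introduce the background functions

$$
Z=\frac{a^3h}{c_s^2H^2},\qquad \mu=\frac{a^3\rho_E}{H},\qquad \lambda=\frac{\rho_E}{2M^2H},\qquad \alpha=\frac{\dot A}{A}+\frac{h}{2M^2H},
$$

which satisfy $\dot\mu=(\alpha+\lambda)\mu$, and the perturbations

$$
\mathcal R=\Phi+H\pi_\phi,\qquad \mathcal R_m=\Phi-H\psi,\qquad s=\delta_m-3\Phi,\qquad \Pi=-\frac{2M^2k^2a}{H}\Phi .
$$

Differentiating these with (1) and (4) gives

$$
\begin{aligned}
\dot{\mathcal R}&=\lambda(\mathcal R_m-\mathcal R)+\frac{\Pi-\mu s-3\mu\mathcal R_m}{Z}, &
\dot{\mathcal R}_m&=\alpha(\mathcal R-\mathcal R_m),\\
\dot\Pi&=-\frac{k^2a}{H^2}(h\mathcal R+\rho_E\mathcal R_m), &
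\dot s&=-\frac{k^2\mathcal R_m}{a^2H}-\frac{\lambda}{\mu}\Pi .
\end{aligned}
$$

With $q=\mu\mathcal R_m$ and $p=\Pi-\mu s-3q$, the system takes Hamiltonian form:

$$
\begin{aligned}
\dot{\mathcal R}&=-\lambda\mathcal R+\frac pZ+\frac\lambda\mu q, &
\dot p&=\lambda p-\frac{k^2ah}{H^2}\mathcal R-\mu\alpha(s+3\mathcal R),\\
\dot q&=\lambda q+\mu\alpha\mathcal R, &
\dot s&=-\lambda s-\frac{k^2q}{a^2H\mu}-\frac\lambda\mu(p+3q).
\end{aligned} \tag{5}
$$

No second derivative of $A$ appears, so all four variables are continuous at the threshold. The coefficients are linear in $k^2$, so the evolution between two finite times is entire in $k^2$. The crossing therefore generates no inverse power of $k$, and the term in $k_c^2/k^2$ found in [3] has no counterpart here.

### 3.2. Mukhanov-Sasaki form

We use the sound horizon $r=\int_t^\infty c_s\,dt/a$ as the time variable, with $'=d/dr$. It decreases to zero at late times. Define

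$$
\Lambda=\exp\Big(-\int_t^\infty\lambda\,dt\Big),\qquad \ell=\frac{Z\lambda}{\mu}=\frac{h}{2M^2H^2c_s^2},\qquad z=\frac{a}{H\Lambda}\sqrt{\frac h{c_s}},
$$

$$
v=z\Lambda\mathcal R,\qquad w=q/\Lambda,\qquad S=\Lambda(s+\ell\mathcal R).
$$

The first equation of (5) becomes $z^2(v/z)'=-(p+\ell q)/\Lambda$. The other three then give

$$
v''+(k^2-W)v=-gS-mw,\qquad w'=-gv,\qquad S'=\Big(\frac{k^2}{b}+j\Big)w+mv, \tag{6}
$$

with the $k$-independent coefficients

$$
g=\frac{a^3\rho_E\,\alpha}{\Lambda\sqrt{hc_s}},\quad b=\frac{a^4\rho_Ec_s}{\Lambda^2},\quad W=\frac{z''}{z}-(3-2\ell)\frac gz,\quad m=\frac{\ell'}{z},\quad j=\frac{(3-\ell)\Lambda^2}{2M^2a^2c_s}. \tag{7}
$$

These equations are exact. Without matter they reduce to the equation of Garriga and Mukhanov [5]. For any two solutions $Y$ and $Y_d$, the product

$$
\Omega=vv_d'-v'v_d-wS_d+Sw_d \tag{8}
$$

is constant, as one checks by differentiation.

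At the threshold $v$, $w$, $S$ and $(v/z)'$ are continuous. Hence $[v']=\Delta\,v$ with $\Delta=[z'/z]$. From (2) and (7),

$$
\Delta=\frac{1+c_s^2+\tau}{2}\,\frac{aH}{c_s}\,\Theta,\qquad [g]=\frac{a^3\rho_m[\dot A]}{\Lambda\sqrt{hc_s}} . \tag{9}
$$

On the attractor (3) one has $r\propto a^{-d}$, where $d=1-\epsilon+\epsilon_s$. Inserting (3) in (7) gives, for some $\delta>0$,

$$
\begin{gathered}
z=z_0r^{\frac12-\nu}(1+O(r^\delta)),\quad g=g_0r^{-\sigma}(1+O(r^\delta)),\quad W=\frac{\nu^2-\frac14}{r^2}+O(r^{\delta-2}),\\
1/b=O(r^\beta),\qquad m=O(r^{\beta-\sigma-1}),\qquad j=O(r^{\beta-2}).
\end{gathered} \tag{10}
$$

Each derivative of these estimates costs a factor $1/r$. The constant $g_0$ is positive, and

$$
\nu=\frac12+\frac{1+\epsilon_s/2}{d},\qquad \sigma=\frac{\kappa+\epsilon_s/2}{d},\qquad \beta=\frac{1+\kappa-\epsilon_s}{d}. \tag{11}
$$

These exponents obey

$$
\sigma\ge0,\quad \beta>-1,\quad \eta\equiv2+\beta-2\sigma>0,\quad \eta_1\equiv\nu+\tfrac32-\sigma>0,\quad \eta_2\equiv\eta_1+\beta-1>0. \tag{12}
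$$

Indeed $(1+\beta)d=2+\kappa-\epsilon$, $\eta d=3-2\epsilon-\kappa$, $\eta_1d=\eta d+2\epsilon_s$ and $\eta_2d=3-\epsilon$. The asymptotic analysis below uses only (10), (12) and $\nu>0$.

## 4. Features in the Curvature Spectrum

### 4.1. Small scales

Well inside the horizon, (6) describes a sound wave and a slow matter mode. We take the sound wave in its adiabatic vacuum, with no independent matter mode. Inserting a WKB form in (6) gives, just before the threshold,

$$
v'=\big(ik+O(k^{-1})\big)v,\quad w=\Big(\frac{ig_-}{k}+O(k^{-2})\Big)v,\quad S=O(1)v,\quad |v|^2=\frac{1+O(k^{-2})}{2k}. \tag{13}
$$

Here $g_\mp$ are the values of $g$ before and after $t_1$. After the crossing a pure sound wave would need $w\simeq ig_+v/k$. Since $w$ is continuous, the difference is left behind as a free matter flow.

To find the final curvature $\mathcal R_\infty$ we pair this solution with the decaying solution $Y_d$. The latter behaves as $v_d\simeq\sqrt{\pi kr/2}\,J_\nu(kr)$ when $r\to0$, with $w_d,S_d\to0$. Evaluating (8) at $r\to0$ gives (Appendix A.1)

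$$
\Omega=\frac{\sqrt{2\pi}}{2^\nu\Gamma(\nu)}\,z_0\,k^{\nu+1/2}\,\mathcal R_\infty . \tag{14}
$$

We now evaluate $\Omega$ at the threshold. Write $u=S_d/k^2$, $f=v_d+gu$ and $B=f+if'/k$. In Appendix A.2 we prove that, just after $t_1$ and as $k\to\infty$,

$$
B=e^{-i\theta}+o(1+k^{\sigma-1}),\qquad u=-\big(g_0ID(r_1)+o(1)\big)k^{\sigma-1},\qquad w_d,\,u'=O(k^{\sigma-1}), \tag{15}
$$

where

$$
\theta=kr_1-\frac\pi4(2\nu+1),\qquad I=\frac{\sqrt\pi}{2^\sigma}\,\frac{\Gamma\left(\frac{\nu-\sigma}{2}+\frac34\right)}{\Gamma\left(\frac{\nu+\sigma}{2}+\frac14\right)} . \tag{16}
$$

The function $D$ is independent of $k$ and is fixed by

$$
(bD')'=g^2D,\qquad D(0)=0,\qquad bD'\to1\quad(r\to0). \tag{17}
$$

As a check, $y=D/\Lambda$ obeys the known growth equation of coupled matter [12, 13],

$$
\ddot y+\Big(2H+\frac{\dot A}{A}\Big)\dot y=\rho_E\Big(\frac1{2M^2}+\frac{\dot A^2}{A^2h}\Big)y .
$$

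We insert (13), the jump $[v']=\Delta v$ and $v_d=f-g_+u$ into (8). Two terms are of order $ku$: one from $-v'v_d$ and one from $-wS_d$. They combine into $ik[g]uv$, leaving

$$
\frac{\Omega}{-ikv}=B-\frac{i\Delta}{k}\cos\theta+\mathcal E\,k^{\sigma-1}+o(k^{\sigma-1}),\qquad \mathcal E=I\,g_0\,[g]\,D(r_1). \tag{18}
$$

The Garriga-Mukhanov spectrum of the attractor is

$$
\mathcal P_{\rm GM}=\frac{4^\nu\Gamma(\nu)^2}{8\pi^3z_0^2}\,k^{3-2\nu}. \tag{19}
$$

By (14), the spectrum $\mathcal P_{\mathcal R}=k^3|\mathcal R_\infty|^2/2\pi^2$ is $\mathcal P_{\rm GM}$ times the squared modulus of (18).

For $\sigma<1$ we set $\mathcal P_0=|B|^2\mathcal P_{\rm GM}$, which is asymptotic to $\mathcal P_{\rm GM}$. To the accuracy of (18), this is the spectrum of the same late-time solution without a kink. For $\sigma\geq1$ we simply set $\mathcal P_0=\mathcal P_{\rm GM}$. We obtain

$$
\boxed{\;\frac{\mathcal P_{\mathcal R}}{\mathcal P_0}=1+\frac\Delta k\sin2\theta+2\mathcal E\,k^{\sigma-1}\cos\theta+\mathcal E^2k^{2\sigma-2}+o\big(k^{\sigma-1}+k^{2\sigma-2}\big)\;} \tag{20}
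$$

The coefficients are exact in $\rho_m$. The $\sin2\theta$ term is Starobinsky's ringing. The $\mathcal E$ terms are the matter echo. Their frequency is halved because matter stores the phase of the wave at $t_1$ and does not propagate.

Equation (17) implies $D(r_1)\ge\int_0^{r_1}dr/b>0$, and $I>0$ by (12). So the echo is present whenever the slope of $A$ jumps. Like $\Delta$, it starts at first order in $\rho_m$. There are three regimes:

- For $\sigma=0$, the echo and the ringing both fall as $1/k$.
- For $0<\sigma<1$, the echo is the leading feature. The ringing is then smaller than the remainder in (20) and is displayed for comparison.
- For $\sigma>1$, the echo overtakes the featureless spectrum, and (11) and (19) give

$$
\mathcal P_{\mathcal R}\propto k^{2(\kappa-1)/(1-\epsilon+\epsilon_s)} . \tag{21}
$$

### 4.2. The infrared jump

At $k=0$, the system (5) has the exact solution $(\mathcal R,p,q,s)=(1,0,\mu,-3)$. This is Weinberg's adiabatic mode [15], and it crosses the threshold unchanged. A jump can only come from a relative perturbation between matter and the inflaton.

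To compute it we take the de Sitter limit, $M\to\infty$ at fixed $H$, $h$ and $\rho_E$. This describes modes which left the horizon when the gravity of matter was already negligible. We let $P=P_0(X)-V_0-V_1\phi$ with $P_0$ arbitrary. As in [3], $A=1$ before the threshold and grows linearly with the field excursion afterwards.

The momentum $J=h/\dot\phi$ obeys $\dot J+3HJ=-V_1-\rho_mA_\phi$. Starting on the attractor $J_0=-V_1/3H$, we find

$$
J/J_0=1-\Theta Ne^{-3N},\qquad N=\ln(a/a_1). \tag{22}
$$

The field keeps rolling if $\Theta<3e$. Conditions (10) and (12) hold with $\nu=3/2$, $\sigma=0$, $\beta=1$ and $m=j=0$, so (20) applies in this limit too.

Let $K=dJ/d\dot\phi=h/(c_s^2\dot\phi^2)$, and let $K_0$ and $c_0$ be the attractor values of $K$ and $c_s$. In terms of $Q=\dot\phi\mathcal R/H$, equations (5) become

$$
\begin{gathered}
(a^3K\dot Q)^{\textstyle\cdot}+k^2ac_s^2KQ+a_1^3K_0c_0^2H\Theta\,\delta(t-t_1)\,Q=-\rho_0A_\phi s,\\
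(a^2A\dot s)^{\textstyle\cdot}=-k^2A_\phi Q .
\end{gathered} \tag{23}
$$

Before the threshold $q=s=0$, and $Q$ is the Bunch-Davies mode. At $k=0$ the variable $s$ stays zero and $a^3K\dot Q$ is constant after $t_1$. Since $\dot\phi$ returns to its initial value, one more integration gives

$$
\boxed{\;\lim_{k\to0}\frac{\mathcal P_{\mathcal R}}{\mathcal P_0}=T^2,\qquad T=1-c_0^2\,\Theta\int_0^\infty e^{-3N}\frac{K_0}{K(N)}\,dN\;} \tag{24}
$$

Here $\mathcal P_0$ is the scale-invariant spectrum at $\Theta=0$, which is also the limit of $\mathcal P_{\mathcal R}$ as $k\to\infty$.

For a canonical field $T=1-\Theta/3$ exactly, so the infrared plateau vanishes at $\Theta=3$. For DBI with a constant warp factor, $K=\gamma^3=c_s^{-3}$ and

$$
\frac{K_0}{K}=\left(c_0^2+(1-c_0^2)(1-\Theta Ne^{-3N})^2\right)^{-3/2}.
$$

At first order $|T-1|=c_0^2\Theta/3$ for every $P_0$. The constant term in equation (113) of [3] has magnitude $(3-c_0^2)\Theta/6$ in our notation. It is therefore correct in size for a canonical field, but too large by $(3\gamma^2-1)/2$ for DBI. The reason is that the smooth transient (22) contributes at the same order as the Dirac term. This suppression is in line with the result of [8] for a kink in the potential.

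### 4.3. Intermediate scales

We stay in the de Sitter limit and solve (23) at first order in $\Theta$, holding $\kappa_1=[\dot A]/H>0$ fixed. Let $\xi=c_0k/aH$, and let $x$ be its value at $t_1$. The free mode is $\chi=(1-i\xi)e^{i\xi}$. In units $H=a_1=1$, the Green function of $\partial_ta^3\partial_t+c_0^2k^2a$ from time $t$ to $t=\infty$ is ${\rm Im}\,\chi/x^3$.

From (22), the relative changes of $c_s^2K$ and $K$ are

$$
\delta_G=(1-c_0^2)\delta_J,\qquad \delta_K=(1-c_0^2+2\tau)\delta_J,\qquad \delta_J=-\Theta(\xi/x)^3\ln(x/\xi).
$$

The Born approximation gives

$$
\frac{\delta\mathcal P_{\mathcal R}}{\mathcal P_0}=\int_0^x\!d\xi\Big(\delta_K\sin2\xi-\delta_G\frac{{\rm Im}\,\chi^2}{\xi^2}\Big)-\frac{c_0^2\Theta}{x^3}\Big({\rm Im}\,\chi^2(x)+2\int_0^x\!\frac{d\xi}{\xi}\,{\rm Im}\,\chi\;{\rm Re}\,s\Big), \tag{25}
$$

where the second equation of (23) yields

$$
\frac{ds}{dN}=-\frac{\kappa_1\xi^2}{c_0^2(1+\kappa_1N)}\int_\xi^x\chi(\xi')\frac{d\xi'}{\xi'} .
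$$

Apart from its last term, (25) is the usual generalised slow-roll integral [16]. We integrate that last term by parts and evaluate the others directly:

$$
\frac{\mathcal P_{\mathcal R}}{\mathcal P_0}=1+\frac{\Theta}{x^3}\Big(-c_0^2F_0+(1-c_0^2)F_1-2\tau F_2+F_m\Big)+O(\Theta^2), \tag{26}
$$

$$
\begin{aligned}
F_0&=(1-x^2)\sin2x-2x\cos2x,\\
F_1&=\big(\tfrac12x^2-\tfrac{19}{8}\big)\sin2x+\tfrac74x\cos2x+\tfrac32{\rm Si}(2x),\\
F_2&=\big(\tfrac{11}{16}-\tfrac14x^2\big)\sin2x-\tfrac58x\cos2x-\tfrac38{\rm Si}(2x),\\
F_m&=2\kappa_1\int_0^x\frac{\xi\,({\rm Si}\,\xi-\sin\xi)}{1+\kappa_1\ln(x/\xi)}\,\big({\rm Ci}\,x-\cos x-{\rm Ci}\,\xi+\cos\xi\big)\,d\xi .
\end{aligned}
$$

The shape $F_0$ is Starobinsky's at first order. The function ${\rm Si}\,\xi-\sin\xi$ is the response to a static source and also appears in [11].

At small $x$, $F_0\simeq2x^3/3$ and the other functions are $O(x^5)$, in agreement with (24). At large $x$,

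$$
\frac{\delta\mathcal P_{\mathcal R}}{\mathcal P_0}\simeq\frac\Theta x\left(\frac{1+c_0^2+\tau}{2}\sin2x-\pi e^{2/\kappa_1}E_1(2/\kappa_1)\cos x\right), \tag{27}
$$

where $E_1$ is the exponential integral. This is (20) with $I=\pi/2$ and $D(r_1)=\int_{t_1}^\infty dt/(a^2\rho_0A)$, and it provides an independent check of that formula. For canonical and DBI fields the coefficient of $\sin2x$ is 1. Since $e^2E_1(2)>1/3$, the echo is the larger term for all $\kappa_1\ge1$.

### 4.4. Applications

Consider first the DBI model of [3]. It has the attractor $\phi\propto1/t$, $H=1/\epsilon t$, $c_s\propto t^{-2}$ [17], with $A=2-\phi/\phi_1$ after the threshold. Hence $\kappa=0$, $\epsilon_s=2\epsilon$, $\nu=3/2$ and $\sigma=\epsilon/(1+\epsilon)$.

We work at leading order in $\rho_m$ and $1/\gamma$. Then $A\alpha$ equals $1/t$ before the threshold and $2/t$ after it. So $g$ doubles at $t_1$ and then grows as $t$. With $x=kr_1$, equation (20) reads

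$$
\frac{\delta\mathcal P_{\mathcal R}}{\mathcal P_0}\simeq\frac{\Theta}{1+\epsilon}\left(\frac{\sin2x}{x}-4\epsilon I\mathcal J\,\frac{\cos x}{x^{1/(1+\epsilon)}}\right),\qquad \mathcal J=\int_0^\infty\frac{e^{-(2-\epsilon)N}}{2-e^{-\epsilon N}}\,dN. \tag{28}
$$

For small $\epsilon$, $4I\mathcal J\simeq\pi$. At the value $\epsilon=0.1$ used in [3], the echo amplitude is about $0.3\,x^{1/11}$ times that of the ringing. The slower decay is due to gravity, which keeps matter coupled to $\mathcal R$ after $A$ has saturated.

Next take a canonical field with $V\propto e^{-\sqrt{2\epsilon}\phi/M}$, and let $A=\exp\big(\kappa(\phi-\phi_1)/\sqrt{2\epsilon}M\big)$ after the threshold. The field-dominated solution is an attractor for $\kappa<3-2\epsilon$ [18]. For $\kappa>1$, equation (21) gives

$$
\mathcal P_{\mathcal R}\propto k^{2(\kappa-1)/(1-\epsilon)} .
$$

The slope takes every value between 0 and 4 as $\kappa$ runs from 1 to $3-2\epsilon$. Single-field models reach the slope 4 through a departure from the attractor [19]. Here the background may stay arbitrarily close to its attractor, since the size of $\rho_m$ only sets the wavenumber at which the growth takes over.

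### 4.5. Range of validity

A real threshold has a finite width. Suppose that $\dot A$ changes with an even profile $\omega(r-r_1)$, of unit integral and with support of size $O(1/k)$, and that (10) holds uniformly in the width. In this layer $W=-\Delta\,\omega+O(1)$, $g'=-[g]\omega+O(1)$ and $v\propto e^{ikr}(1+O(1/k))$. We integrate the identities

$$
\big(e^{ikr}(v'-ikv)\big)'=e^{ikr}(v''+k^2v),\qquad k^2\Big(w-\frac{gv'}{k^2}\Big)'=-g'v'-g(v''+k^2v)
$$

across the layer. The first gives the reflected wave and the second the matter flow. The effect on (20) is $\Delta\to\Delta\,\hat\omega(2k)$ and $\mathcal E\to\mathcal E\,\hat\omega(k)$, where $\hat\omega$ is the Fourier transform of $\omega$. The echo thus extends to twice the wavenumber of the ringing.

Linear theory also requires a small matter contrast. The flow left at the threshold builds up $|S|\simeq k\,|[g]\,v(r_1)|\,D(r_1)$. In the de Sitter limit with $\kappa_1$ of order one, its rms value is of order $(x/c_s)^2\mathcal P_0^{1/2}$. For $\mathcal P_0\simeq2\times10^{-9}$ this restricts the results to $x\lesssim150\,c_s$, with a wider range for weaker couplings. The growth (21) is not established beyond that point.

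Finally, matter has been treated as a fluid which is present before the threshold. Any independent matter fluctuation, such as particle noise, adds its own power to our result. Such noise dominates when the particles are created at a massless point [11], a case which we have not treated.

## 5. Conclusion

The dilution of matter during inflation does not justify neglecting its perturbations. An abrupt change in the coupling leaves a flow whose density contrast grows with wavenumber, and this compensates for the dilution before horizon exit. The resulting spectrum (20) holds to all orders in the matter density and contains a half-frequency oscillation. When the coupling grows fast enough, it has a blue power-law tail. In the de Sitter limit, (24) and (26) give the rest of the spectrum and show that the infrared jump is suppressed by $c_s^2$. For small $c_s$ and $\Theta$, the oscillations are therefore a much larger signal than the step. A comparison with data and the nonlinear evolution of the matter mode remain open.

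## Appendix A. The decaying solution

We prove (14) and (15) from (6), (10) and (12). Let $\xi=kr$ and fix a large number $L$. We send $k\to\infty$ first and $L\to\infty$ afterwards. The subscript $d$ is dropped unless needed.

### A.1. The region $\xi\le L$

Put $w=k^{\sigma-1}\hat w$ and $S=k^{\sigma-\beta}\hat S$. Then (6) becomes

$$
\begin{aligned}
v_{\xi\xi}+\Big(1-\frac{\nu^2-\frac14}{\xi^2}\Big)v&=k^{-\delta}O(\xi^{\delta-2})v+k^{-\eta}\big(O(\xi^{-\sigma})\hat S+O(\xi^{\beta-\sigma-1})\hat w\big),\\
\hat w_\xi&=-g_0\xi^{-\sigma}\big(1+O((\xi/k)^\delta)\big)v,\\
\hat S_\xi&=O(\xi^\beta+\xi^{\beta-2})\hat w+O(\xi^{\beta-\sigma-1})v .
\end{aligned}
$$

We integrate from $\xi=0$ and iterate, starting from $v_0=\sqrt{\pi\xi/2}\,J_\nu(\xi)$. If $v=O(\xi^{\nu+1/2})$, then $\hat w=O(\xi^{\eta_1})$ and $\hat S=O(\xi^{\eta_2})$. The first right-hand side is then $\xi^{\nu-3/2}O\big((\xi/k)^\delta+(\xi/k)^\eta\big)$, and the Bessel Green function restores two powers of $\xi$. For large $k$ the iteration is thus a contraction, and it defines $Y_d$. As $k\to\infty$,

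$$
v\to v_0,\qquad v_\xi\to v_{0,\xi},\qquad \hat w\to-g_0\int_0^\xi\xi'^{-\sigma}v_0\,d\xi'. \tag{A1}
$$

These limits are bounded for $\xi\ge1$. Hence $|\hat S(L)|\le CL^{1+\beta}$ for large $k$. Here and below, $C$ is independent of $k$ and $L$.

For a general solution at fixed $k$, we iterate instead from a small radius towards $r=0$. If $v=O(r^{1/2-\nu})$ then, up to logarithms,

$$
w=O(1+r^{3/2-\nu-\sigma}),\qquad S=O(1+r^{\beta-1}+r^{\beta+1/2-\nu-\sigma}).
$$

The source $gS+mw$ is $r^{-3/2-\nu}O(r^\eta+r^{\eta_1}+r^{\eta_2})$, so this iteration also converges. It gives $v\simeq z_0\mathcal R_\infty r^{1/2-\nu}$, together with the derivative of this relation. The products $wS_d$ and $Sw_d$ are $O(r^\eta+r^{\eta_1}+r^{\eta_2})$, again up to logarithms, and tend to zero. Only the Wronskian of $v$ and $v_d$ survives in (8), which proves (14).

### A.2. The region $L/k\le r\le r_1$

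With $u=S/k^2$ and $f=v+gu$, define

$$
\bar w=w-\frac{gf'-g'f}{k^2},\qquad \bar u=u-\frac{gf}{bk^2}.
$$

Equations (6) give exactly

$$
\begin{aligned}
f''+k^2f&=Wv-mw+(gu)'',\\
\bar w'-g^2\bar u&=k^{-2}\big((g^3/b+g'')f-g(f''+k^2f)\big),\\
\bar u'-\bar w/b&=k^{-2}\big(jw+mv-(g'/b+(g/b)')f\big).
\end{aligned} \tag{A2}
$$

We use the norms

$$
F=|f|+|f'|/k,\quad U=|\bar w|+|\bar u|r^{-1-\beta},\quad \mathcal F=F+r^{\eta+\sigma-1}U,\quad \mathcal U=U+r^{1-\sigma}F .
$$

For $\xi\ge1$, the definitions and (6) give $v=O(\mathcal F)$, $v'=O(k\mathcal F)$ and $w=O(\mathcal U)$. They also give $d^nu/dr^n=O(r^{1+\beta-n}\mathcal U)$ for $n=0,1,2$. The three right-hand sides of (A2) are therefore

$$
O(\mathcal F/r^2),\qquad O(\mathcal U/r\xi^2),\qquad O(r^\beta\mathcal U/\xi^2). \tag{A3}
$$

*Initial data.* At $r_L=L/k$, both $gu$ and $(gu)'/k$ are $O(k^{-\eta})$ for fixed $L$. Then (A1) gives $F\le C$, $k^{1-\sigma}U\le C$ and $k^{1-\sigma}\bar w\to-g_0I_L$, where

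$$
I_L=\int_0^L\xi^{-\sigma}v_0\,d\xi+L^{-\sigma}v_{0,\xi}(L)+\sigma L^{-\sigma-1}v_0(L).
$$

Bessel's equation gives $dI_L/dL=O(L^{-2-\sigma})$, so $I_L$ converges, uniformly in $\sigma$ near zero. We use Weber's integral [20],

$$
\int_0^\infty\xi^{n}J_\nu(\xi)\,d\xi=2^n\frac{\Gamma(\frac{\nu+n+1}{2})}{\Gamma(\frac{\nu-n+1}{2})},\qquad -\nu-1<n<\tfrac12 .
$$

It shows that $I_L\to I$ for $\sigma>0$. The case $\sigma=0$ follows by continuity.

*The sound wave.* Let $U_*$ be the maximum of $k^{1-\sigma}U$ over the region, and let

$$
\varepsilon_k=k^{-1}\int_{1/k}^{r_1}r^{\eta-2}dr .
$$

This tends to zero because $\eta>0$. We have $(e^{ikr}B)'=ie^{ikr}(f''+k^2f)/k$ and $\mathcal F\le F+r^\eta\xi^{\sigma-1}U_*$. Moreover $F$ is equivalent to $|B|$, since $f$ is real. Gronwall's inequality and (A3) give

$$
\big|e^{ikr}B(r)-e^{iL}B(r_L)\big|\le C\big(L^{-1}+\varepsilon_k(1+\xi^{\sigma-1})U_*\big). \tag{A4}
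$$

*The matter mode.* The homogeneous system $\bar w'=g^2\bar u$, $\bar u'=\bar w/b$ has a bounded propagator in the norm $U$ for increasing $r$. Indeed,

$$
|\bar u|r^{-1-\beta}\le U_{\rm initial}+C\sup|\bar w|,\qquad |\bar w'|\le Cr^{\eta-1}|\bar u|r^{-1-\beta},
$$

and $r^{\eta-1}$ is integrable. By (A3) and (A4), the right-hand sides of (A2) change $k^{1-\sigma}(\bar w,\bar u)$ in this norm by at most

$$
C\int_L^{kr_1}\frac{d\xi}{\xi^3}\big(U_*+\xi^{1-\sigma}F\big)\le\frac{C(1+U_*)}{L}. \tag{A5}
$$

Hence $U_*\le C+C(1+U_*)/L$, so $U_*$ is bounded once $L$ is large.

The initial value of $k^{1-\sigma}\bar u$ is $O(r_L^{1+\beta})$. Its effect on $k^{1-\sigma}\bar w$ is at most $C\int_{r_L}^{r_1}r^{\eta-1}(r_L/r)^{1+\beta}dr$, which vanishes as $k\to\infty$. The homogeneous solution therefore tends to $-g_0I_L\,(bD',D)$, and by (A5) the true solution differs from it by $O(1/L)$.

Finally, $e^{iL}B(r_L)\to e^{i\pi(2\nu+1)/4}+O(1/L)$, by the large-argument form of $J_\nu$. At $r_1$ the differences $w-\bar w$ and $u-\bar u$ are $O(F/k)$ and $O(F/k^2)$. Letting $L\to\infty$ in (A4) and (A5) proves (15).
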